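\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{IK}{Theorem (Ishige--Kawakami)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A Criterion for Global Solutions]{A Necessary and Sufficient Condition for Global Solutions of Semilinear Heat Equations with Quadratically Decaying Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
\[
u_t=\Delta u-Vu+au^p\ \text{ in }\R^n\times(0,\infty),
\]
where $n\ge2$, $p>1$, $|V(x)|\le C(1+|x|)^{-2}$ and $a\gneq0$. We give an explicit necessary and sufficient condition for the existence of a nontrivial global solution, in terms of $a$ and a positive solution of $\Delta h=Vh$. No symmetry, sign or asymptotic condition is imposed on $V$, and no growth condition is imposed on $a$. In particular, if $|x|^2V(x)-\omega(x/|x|)\to0$ and $a$ is of the order $|x|^m$, we find the Fujita exponent $p^*$ and decide in every case what happens at $p=p^*$. Global solutions can exist at $p=p^*$, even when $V(x)=\omega|x|^{-2}$ for large $|x|$.
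\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

This paper concerns the problem
\begin{equation}\label{prob}
\begin{aligned}
&u_t=\Delta u-Vu+au^p\ \text{ in }\R^n\times(0,T);\\
&u(x,0)=\phi(x)\gneq0\ \text{ in }\R^n,
\end{aligned}
\end{equation}
where $n\ge2$, $p>1$, and $V$ and $a\gneq0$ are locally H\"older continuous on $\R^n$. Solutions are nonnegative, classical, and bounded on compact time intervals; they are \emph{global} if $T=\infty$. The question is whether some $\phi$ gives a global solution. The value $p^*$ of $p$ at which the answer changes is the Fujita exponent. For $V\equiv0$ and $a\equiv1$ it is $1+\frac2n$ \cite{F}. For $V\equiv0$ and
\begin{equation}\label{am}
c_1|x|^m\le a(x)\le c_2|x|^m\ \text{ for large }|x|,\qquad m\in\R,\ c_1,c_2>0,
\end{equation}
it is $1+\frac{(2+m)^+}n$ \cite{P97}.

Zhang \cite{Z} identified quadratic decay of $V$ as the borderline case. For $\omega\ge-\frac14(n-2)^2$, let
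\[
\alpha_\pm(\omega)=\tfrac12\Big(2-n\pm\sqrt{(n-2)^2+4\omega}\Big).
\]
Under pointwise comparisons of $V$ with $\omega|x|^{-2}$, the exponent $1+\frac{(2+m)^+}{n+\alpha_+(\omega)}$ was obtained by Ishige \cite{I} for $\omega>0$ and $a\equiv1$, and by Pinsky \cite{P09} for both signs of $\omega$ and $a$ as in \eqref{am}. (In \cite{P09}, $V$ may also be unbounded above at the origin. We do not consider such singularities.)

Put $H=-\Delta+V$. Recall that $H\ge0$ on $L^2(\R^n)$ if and only if $Hh=0$ has a positive solution. In that case $H$ is \emph{subcritical} if it has a positive Green function, and \emph{critical} otherwise \cite{P95}. The closest earlier result is the following one \cite{IK}; see also the account in \cite{MS}.

\begin{IK}
Let $a\equiv1$. Let $V=V(r)$ be radial and $C^1$, with $r^3V'(r)$ bounded and $r^2V(r)=\omega+O(r^{-\theta})$ for some $\theta>0$, and let $H\ge0$. Put $\alpha=\alpha_+(\omega)$ if $H$ is subcritical and $\alpha=\alpha_-(\omega)$ if $H$ is critical.

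\noindent i. If $n+2\alpha>0$, then $p^*=\max\{1+\frac2{n+\alpha},\frac2{n+2\alpha}\}$;

\noindent ii. If $n+2\alpha<0$, then $p^*=\infty$.
\end{IK}

Some threshold cases, among them $n+2\alpha=0$ and $p=p^*=\frac2{n+2\alpha}$, were left open there. Miyamoto and Sobajima \cite{MS} settled their one-dimensional analogues. On manifolds and graphs there are volume growth conditions for nonexistence, with converses under additional hypotheses such as heat kernel upper bounds; see \cite{GSXX} and \cite{GHHS}.

We answer the question for every $a$, every $p$, and every potential satisfying
\begin{equation}\label{V}
|V(x)|\le \frac C{(1+|x|)^2}.
\end{equation}
Suppose that $H\ge0$ and fix any positive solution $h$ of $Hh=0$. Let $B_r=\{|x|<r\}$, $A_0=B_2$, and $A_j=\{2^j\le|x|<2^{j+1}\}$ for $j\ge1$. Define masses and resistances by
\[
\mu_j=\int_{A_j}h^2dx,\qquad r_j=\frac{4^j}{\mu_j},\qquad
M_{i,k}=\sum_{s=i}^k\mu_s,\qquad R_{i,k}=\sum_{s=i}^kr_s,
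\]
and write $M_k=M_{0,k}$. From these we form a time scale and a volume function,
\begin{equation}\label{DW}
D_j=\Big(\sum_{s=0}^jM_s^2\,r_s\,R_{s,j}\Big)^{1/2},\qquad
W_j(t)=\inf_{k\ge j}\Big(M_k+\frac t{R_{j,k}}\Big),
\end{equation}
and we set
\[
E_j=\int_{D_j}^\infty\frac{dt}{W_j(t)^p},\qquad Z_j=\frac1{W_j(D_j)}.
\]
The coefficient $a$ enters through
\[
\beta_j=\int_{A_j}ah^{p+1}dx,\qquad
N_j=\sup_{x\in A_j}\int_{A_j}\Gamma_j(x-y)\,a(y)h^{p-1}(y)\,dy,
\]
where $\Gamma_j(z)=|z|^{2-n}$ if $n\ge3$ and $\Gamma_j(z)=\log(2^{j+4}/|z|)$ if $n=2$. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{main}
Let $n\ge2$, $p>1$ and $a\gneq0$, and let $V$ satisfy \eqref{V}.

\noindent i. If $H$ is not nonnegative, then \eqref{prob} has no global solution.

\noindent ii. If $H\ge0$, then \eqref{prob} has a global solution for some $\phi$ if and only if
\begin{equation}\label{crit}
\sum_{j=0}^\infty\beta_jE_j<\infty\qquad\text{and}\qquad\sup_{j\ge0}N_jZ_j^{p-1}<\infty.
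\end{equation}
In that case there are global solutions with arbitrarily small supremum.
\end{theorem}

\begin{remark}
A solution with $u\le1$ is a supersolution for every larger $p$. Thus the exponents admitting global solutions form a half-line or the empty set, and $p^*\in[1,\infty]$ is always defined.
\end{remark}

The second condition in \eqref{crit} only restricts tall, narrow peaks of $a$. The first simplifies when the measure $h^2dx$ grows regularly.

\begin{corollary}\label{regular}
Assume \eqref{V}, $H\ge0$, and $\sup_{A_j}a\le C|A_j|^{-1}\int_{A_j}a\,dx$ for large $j$.

\noindent i. Global solutions exist if and only if $\sum_j\beta_jE_j<\infty$.

\noindent ii. If moreover $M_j\le C\mu_j$ for all $j$, then global solutions exist if and only if
\begin{equation}\label{integral}
\int_1^\infty\frac{\int_{B_r}ah^{p+1}dx}{\big(\int_{B_r}h^2dx\big)^p}\;r\,dr<\infty.
\end{equation}
\end{corollary}

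The next corollary removes the symmetry, the rate of convergence and the derivative bound from the theorem of Ishige and Kawakami, and covers all threshold cases. Suppose that
\begin{equation}\label{asym}
V(x)=\frac{\omega(x/|x|)+o(1)}{|x|^2}\quad\text{as }|x|\to\infty,
\end{equation}
with $\omega$ H\"older continuous on $S^{n-1}$. Let $\omega_0$ be the principal eigenvalue of $-\Delta_{S^{n-1}}+\omega$, so that $\omega_0=\omega$ when $\omega$ is constant.

\begin{corollary}\label{exponent}
Assume \eqref{am}, \eqref{asym} and $H\ge0$. Then $\omega_0\ge-\frac14(n-2)^2$. Put $\alpha=\alpha_+(\omega_0)$ if $H$ is subcritical and $\alpha=\alpha_-(\omega_0)$ if $H$ is critical. For $|x|\ge1$, $h(x)$ is comparable to $|x|^\alpha\ell(|x|)$, with $\ell$ slowly varying.

\noindent i. If $n+2\alpha\le0$, then there is no global solution for any $p>1$.

\noindent ii. If $n+2\alpha>0$, then $p^*=\max\{1,p_1,p_2\}$, where
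\[
p_1=1+\frac{2+m}{n+\alpha},\qquad p_2=\frac2{n+2\alpha}.
\]

\noindent iii. If $n+2\alpha>0$ and $p=p^*>1$, then global solutions exist if and only if $\int^\infty\Theta(r)\frac{dr}r<\infty$, where
\[
\Theta(r)=\begin{cases}
\ell(r)^{1-p},&\text{if }p_1>p_2;\\
\ell(r)^{-2p},&\text{if }p_1<p_2;\\
\ell(r)^{-2p}\int_1^r\ell(\rho)^{p+1}\frac{d\rho}\rho,&\text{if }p_1=p_2.
\end{cases}
\]
\end{corollary}

In particular, the critical exponent belongs to the blow-up case when $\ell$ is bounded away from $0$ and $\infty$. In general it need not.

\begin{corollary}\label{examples}
Assume \eqref{am} with $m>-2$.

\noindent i. Let $H$ be subcritical, and let $V(x)=\frac\omega{|x|^2}+\frac c{|x|^2\log|x|}$ for large $|x|$, where $\omega>-\frac14(n-2)^2$ and $c\in\R$. Then global solutions exist for $p=p^*$ if and only if $c\,(p^*-1)>\sqrt{(n-2)^2+4\omega}$.

\noindent ii. Let $n\ge3$ and $V(x)=-\frac14(n-2)^2\min\{1,|x|^{-2}\}$. Then $p^*=1+\frac{2(2+m)}{n+2}$, and global solutions exist for $p=p^*$ if and only if $m>\frac{n-2}2$.
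\end{corollary}

\begin{remark}
Part (ii) corrects an endpoint case of Theorem 1(ii) in the arXiv version of \cite{P09}, which asserts blow-up at $p=p^*$ for this potential and all $m>-2$. For $\omega=-\frac14(n-2)^2$ that assertion rests on Lemma 2 there. In the proof of that lemma, the factor $1/\log(1+\sqrt t)$ in the lower bound for the linear problem is lost when the bound is inserted into the Duhamel term.
\end{remark}

We now describe the method. As in \cite{P09} and \cite{GSXX}, we remove the potential by writing $u=hv$. This gives
\begin{equation}\label{transformed}
v_t=Lv+bv^p,\qquad L=h^{-2}\nabla\cdot h^2\nabla,\qquad b=ah^{p-1}.
\end{equation}
The operator $L$ is symmetric with respect to $d\mu=h^2dx$. When $M_j\le C\mu_j$, its heat kernel has two-sided Gaussian bounds \cite{GS}, and these are the main tool in \cite{IK}. Under \eqref{V} alone they are not available. Indeed, by choosing $h$ first and setting $V=\Delta h/h$, one can make $(\mu_j)$ comparable to any sequence whose consecutive ratios are bounded above and below. The diffusion generated by $L$ may then have to cross infinitely many reservoirs separated by bottlenecks.

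Our substitute for Gaussian bounds is the fact that the exit time of this diffusion from $B_{2^j}$ fluctuates on a single scale. Its standard deviation is at most $CD_j$, and its density is at most $C/D_j$. For a one-dimensional diffusion such a property is natural, because the exit time is a sum of independent exponential variables \cite{Ke}. Without symmetry, we obtain the density bound from energy estimates for $Lg=\ii\xi g$. Global solutions are then constructed by dominating the nonlinear term by a mixture of time translates of one solution of the linear equation.

For nonexistence we use a concavity device due to Brezis and Cabr\'e \cite{BC}; see also \cite{GV}. It shows that the linear solution must lie in $L^p(b\,d\mu\,dt)$. The same necessary condition, and the use of Hardy's inequality to exploit it, appear for graphs in \cite{GHHS}.

Section 2 states the key lemma and proves the existence part of Theorem \ref{main}. Section 3 proves the nonexistence parts. The key lemma is proved in section 4, apart from the density bound, which is proved in section 5. The corollaries are proved in section 6.

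\section{Proof of Existence in Theorem \ref{main}}

Assume that $H\ge0$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the fixed data, but never on indices, points, times or frequencies. Put $\Omega_j=B_{2^j}$ and $A_j^*=A_{j-1}\cup A_j\cup A_{j+1}$, with $A_{-1}=\emptyset$.

By \eqref{V}, scaling, Harnack's inequality and interior estimates, $|\nabla h|\lesssim h/(1+|x|)$. Hence
\begin{equation}\label{neighbors}
h^2\asymp2^{-jn}\mu_j\ \text{ on }A_j^*,\qquad \mu_{j+1}\asymp\mu_j,\qquad r_{j+1}\asymp r_j.
\end{equation}
After scaling by $2^j$, the operator $L$ has uniformly bounded coefficients on the $2^{j-2}$-neighborhood of $A_j^*$, which is connected because $n\ge2$. So the classical local estimates hold there uniformly in $j$. These are the Poincar\'e, Harnack and mean value inequalities, and the Gaussian bounds in the interior for the killed heat kernel \cite{Ar,GT}.

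Let $X$ be the diffusion generated by $L$. Its drift is bounded, so it does not explode. Let $q_t(x,y)$ be its symmetric transition density with respect to $\mu$, with $q_t=0$ for $t\le0$. We need three local facts. First,
\begin{equation}\label{harnack}
q_t(y,x)\lesssim q_{t+\theta4^j}(y',x),\qquad y,y'\in A_j^*,\ 1\le\theta\le5,
\end{equation}
provided that $t\ge4^j$ or $|x-y|\ge2^{j-1}$. This follows by chaining the parabolic Harnack inequality, since $(y,t)\mapsto q_t(y,x)$ solves the linear equation away from $(x,0)$. Second and third,
\begin{align}
&q_t(x,y)\gtrsim\mu_j^{-1},&&x,y\in A_j^*,\ 4^j\le t\le6\cdot4^j;\label{lower}\\
&h^2(y)\int_0^{4^j}q_t(x,y)\,dt\asymp\Gamma_j(x-y),&&x\in A_j^*,\ y\in A_j.\label{green}
\end{align}
Both hold for the kernel killed outside the neighborhood above. By the maximum principle, $q$ exceeds that kernel by $O(\mu_j^{-1})$. Indeed, the mean value inequality and $\int q_t(z,\cdot)\,d\mu=1$ give $q_t(z,y)\lesssim\mu_j^{-1}$ for $y\in A_j$ and $|z-y|\ge2^{j-2}$.

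Fix a smooth $\phi_0\ge0$ with compact support in $B_1$ and $\int\phi_0\,d\mu=1$. Unless a starting point is indicated, $X_0$ has law $\phi_0\,d\mu$. Define
\begin{gather*}
Q(x,t)=\int q_t(x,y)\phi_0(y)\,d\mu(y),\qquad Q_j(t)=\sup_{x\in A_j}Q(x,t),\\
K_j(t)=\mu_j^{-2}\int_{A_j}\int_{A_j}q_t(x,y)\,d\mu(x)\,d\mu(y).
\end{gather*}
These functions vanish for $t\le0$. By the spectral theorem, $K_j$ is nonincreasing on $(0,\infty)$ and $K_j\le\mu_j^{-1}$. Let $\tau_j$ be the exit time from $\Omega_j$. Put $\sigma_j=\tau_{j-1}$ for $j\ge2$ and $\sigma_0=\sigma_1=0$, and let $\pi_j$ be the law of $\sigma_j$. All convolutions are in the time variable, over $\R$. Finally, for $y\in A_j$ let
\[
q^{(j)}_t(y,x)=\begin{cases}0,&\text{if }x\in A_j^*\text{ and }t\le4^j;\\ q_t(y,x),&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{compare}
For all $j\ge0$ and $t\in\R$:

\noindent i. $Q_j(t)\lesssim(\pi_j*K_j)(t)$;

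\noindent ii. $(\pi_j*K_j)(t-s)\lesssim Q(x,t+4^{j+1})$ for $x\in A_j^*$ and $0\le s\le4^j$;

\noindent iii. $(\pi_j*q^{(j)}_\cdot(y,x))(t)\lesssim Q(x,t+4^{j+1})$ for $y\in A_j$ and $x\in\R^n$.
\end{lemma}

\begin{proof}
We have $X_{\sigma_j}\in A_j^*$, and the strong Markov property gives
\begin{equation}\label{markov}
Q(x,t)\ge\E\,q_{t-\sigma_j}(X_{\sigma_j},x),\quad\text{with equality for }x\in A_j.
\end{equation}
Let $j\ge2$, $|y|=2^{j-1}$, $x\in A_j$ and $t>0$. Applying \eqref{harnack} in each variable and averaging, we get $q_t(y,x)\lesssim K_j(t+2\cdot4^j)\le K_j(t)$. This proves (i) for $j\ge2$. For $j\le1$ the same argument applies when $t\ge4$. When $0<t\le4$, $Q$ is bounded and $K_j(t)\ge K_j(4)>0$.

For (ii) it suffices, by \eqref{markov}, to show that $K_j(t-s)\lesssim q_{t+4^{j+1}}(y,x)$ for $x,y\in A_j^*$. If $t-s\ge4^j$, apply \eqref{harnack} twice. If $0<t-s<4^j$, use $K_j\le\mu_j^{-1}$ and \eqref{lower}.

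Finally, \eqref{harnack} gives $q^{(j)}_t(y,x)\lesssim q_{t+4^{j+1}}(y',x)$ for all $y'\in A_j^*$, and (iii) follows from \eqref{markov}.
\end{proof}

The next lemma contains all the global information that we need. Its proof is deferred to sections 4 and 5.

\begin{lemma}\label{key}
For all $j\ge0$:

\noindent i. $Q_j\lesssim Z_j$, and $Q_j^p\le\pi_j*\gamma_j$ for some function $\gamma_j\ge0$ with $\int\gamma_j\,dt\lesssim E_j$;

\noindent ii. $\int Q^p(x,t)\,dt\gtrsim E_j$ for $x\in A_j$, and there is a $t_j$ such that $Q\gtrsim Z_j$ on $A_j\times[t_j-4^j,t_j]$.
\end{lemma}

Since $\beta_j=\int_{A_j}b\,d\mu$, the lemma shows that
\begin{equation}\label{energy}
\sum_j\beta_jE_j\asymp\int_0^\infty\!\!\int bQ^p\,d\mu\,dt.
\end{equation}
For $F\ge0$ on $\R^n\times\R$, write
\[
\cG F(x,t)=\int_0^\infty\!\!\int q_s(x,y)F(y,t-s)\,d\mu(y)\,ds.
\]

\begin{proof}[Proof of existence]
Assume \eqref{crit}. For $c>0$, let $\cK(c)$ be the class of Borel functions $v\ge0$ on $\R^n\times\R$ with the following property: for each $j$ there is a measure $\eta_j$ on $\R$, of mass at most $c$, such that
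\[
v(x,t)\le(\eta_j*Q_j)(t),\qquad x\in A_j,\ t\in\R.
\]
Then $cQ\in\cK(c)$ and $\cK(c)+\cK(c')\subset\cK(c+c')$. We claim that, for some constant $C_0$,
\begin{equation}\label{claim}
v\in\cK(c)\quad\Longrightarrow\quad\cG(bv^p)\in\cK(C_0c^p).
\end{equation}

Let $v\in\cK(c)$. By Lemma \ref{key}(i) and Jensen's inequality,
\begin{equation}\label{two}
v\lesssim cZ_i\quad\text{and}\quad v^p\le c^{p-1}\eta_i*\gamma_i*\pi_i\qquad\text{on }A_i\times\R.
\end{equation}
Fix $j$ and let $x\in A_j$. In the integral defining $\cG(bv^p)$, split the kernel for $y\in A_i$ as $q^{(i)}+(q-q^{(i)})$. By \eqref{two} and Lemma \ref{compare}(iii), the first parts contribute at most a constant times
\[
c^{p-1}\sum_{i}\beta_i\,(\eta_i*\gamma_i*Q_j)(t+4^{i+1}).
\]
This is the convolution of $Q_j$ with a measure of mass $\lesssim c^p\sum_i\beta_iE_i$.

The second parts vanish unless $|i-j|\le1$ and $s\le4^i$. For such $i$ and $s$, and for $y\in A_i$, \eqref{two} and Lemma \ref{compare}(i),(ii) give
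\[
v^p(y,t-s)\lesssim(cZ_i)^{p-1}(\eta_i*Q_i)(t-s)\lesssim(cZ_i)^{p-1}(\eta_i*Q_j)(t+4^{i+1}).
\]
Also $\int_0^{4^i}\int_{A_i}q_s(x,y)b(y)\,d\mu(y)\,ds\lesssim N_i$. This follows from \eqref{green}, because a point $x'$ of $\bar A_i$ nearest to $x$ satisfies $|x'-y|\le2|x-y|$ for $y\in A_i$. Thus the second parts are bounded by the convolution of $Q_j$ with a measure of mass $\lesssim c^p\sup_iN_iZ_i^{p-1}$. This proves \eqref{claim}.

Choose $\epsilon>0$ with $C_0(2\epsilon)^p\le\epsilon$. Put $v_0=0$ and $v_{k+1}=\epsilon Q+\cG(bv_k^p)$. The sequence increases, and it stays in $\cK(2\epsilon)$ by \eqref{claim}. Its limit satisfies
\[
v=\epsilon Q+\cG(bv^p),\qquad v\lesssim\epsilon Z_j\le\epsilon M_j^{-1}\ \text{ on }A_j\times\R.
\]
The function $w=\cG(bv^p)$ is a locally bounded weak solution of $w_t-Lw=bv^p$ in $\R^n\times\R$, and it vanishes for $t\le0$. By interior regularity $w$ is continuous, and $v$ is a classical solution of \eqref{transformed} with initial value $\epsilon\phi_0$. By \eqref{neighbors}, $h\lesssim M_j^{1/2}$ on $A_j$. Hence $u=hv\lesssim\epsilon M_0^{-1/2}$ is a bounded global solution of \eqref{prob}.
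\end{proof}

\section{Proof of Nonexistence in Theorem \ref{main}}

Let $u$ be a global solution. Replacing $u(x,t)$ by $u(x,t+1)$, we may assume that $u>0$ for $t\ge0$. Let $\Omega$ be a ball or $\R^n$, and let $U$ solve $U_t+HU=0$ with $0<U\le u$ in $\Omega\times(0,\infty)$. The quotient $\vartheta=u/U\ge1$ satisfies
\[
\vartheta_t-\Delta\vartheta-2\nabla\log U\cdot\nabla\vartheta=aU^{p-1}\vartheta^p.
\]
The function $\Phi(\vartheta)=(1-\vartheta^{1-p})/(p-1)$ is concave, and $\Phi'(\vartheta)=\vartheta^{-p}$. Therefore $z=U\Phi(\vartheta)$ satisfies $z_t+Hz\ge aU^p$ and $0\le z\le U/(p-1)$. A nonnegative supersolution dominates the minimal solution. So, with $H_\Omega$ the Dirichlet realization of $H$ in $\Omega$,
\begin{equation}\label{BC}
\int_0^te^{-(t-s)H_\Omega}\big(aU^p(\cdot,s)\big)\,ds\le\frac{U(\cdot,t)}{p-1}.
\end{equation}

\begin{proof}[Proof of part (i)]
Choose a ball $\Omega$ so large that $a\not\equiv0$ in $\Omega$ and the principal eigenvalue $-\lambda$ of $H_\Omega$ is negative. Let $\psi>0$ be the eigenfunction, normalized so that $\psi\le u(\cdot,0)$. Then $U=e^{\lambda t}\psi\le u$. Integrating \eqref{BC} against $\psi$ shows that $\int_0^te^{(p-1)\lambda s}ds$ is bounded in $t$, which is false.
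\end{proof}

\begin{proof}[Proof of necessity in part (ii)]
Take $\Omega=\R^n$ and $U=\epsilon hQ$, where $\epsilon h\phi_0\le u(\cdot,0)$. Then \eqref{BC} becomes
\begin{equation}\label{BC2}
\cG(bQ^p)\le CQ.
\end{equation}
Integrate this with respect to $\mu$ at time $t$. Since $X$ does not explode, we obtain $\int_0^t\int bQ^p\,d\mu\,ds\le C$ for all $t$. By \eqref{energy}, $\sum_j\beta_jE_j<\infty$.

Next evaluate \eqref{BC2} at $(x,t_j)$, with $x\in A_j$. By Lemma \ref{key} and \eqref{green},
\[
Z_j^p\int_{A_j}\Gamma_j(x-y)b(y)\,dy\lesssim\cG(bQ^p)(x,t_j)\lesssim Z_j.
\]
Thus $N_jZ_j^{p-1}$ is bounded.
\end{proof}

\section{Proof of Lemma \ref{key}}

Intervals of indices are intervals of nonnegative integers. For $I=[i,k]$ we write $M_I=M_{i,k}$ and $R_I=R_{i,k}$. From \eqref{DW} and \eqref{neighbors},
\begin{equation}\label{Dfacts}
4^j\le M_jr_j\le D_j,\qquad M_iR_{i,j}\le\sqrt2\,D_j\ \ (i\le j),\qquad D_j\le D_{j+1}\lesssim D_j.
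\end{equation}
Since $W_j(t)\le2W_j(D_j)$ for $t\le2D_j$, we also have
\begin{equation}\label{DZE}
D_jZ_j^p\lesssim E_j.
\end{equation}

Let $\cE(g;A)=\int_A|\nabla g|^2d\mu$ and $\cE(g)=\cE(g;\R^n)$. Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and let $\bar g_j$ be the $\mu$-average of $g$ over $A_j$. Poincar\'e's inequality gives
\begin{equation}\label{poincare}
\mu_j^{-1}\int_{A_j}|g-\bar g_j|^2d\mu+|\bar g_j-\bar g_{j+1}|^2\lesssim r_j\,\cE(g;A_j\cup A_{j+1}).
\end{equation}
By the Schwarz inequality, $|\bar g_i-\bar g_j|^2\lesssim R_I\cE(g)$ for $i,j$ in an interval $I$. Some $i\in I$ has $|\bar g_i|^2\le M_I^{-1}\|g\|^2$. Consequently, for $j\in I$ and $\lambda>0$,
\begin{equation}\label{trace}
\mu_j^{-1}\int_{A_j}|g|^2d\mu\lesssim\Big(R_I+\frac1{\lambda M_I}\Big)\big(\cE(g)+\lambda\|g\|^2\big).
\end{equation}

For $I=[i,k]$ with $i\ge1$, let $\chi_I$ be the radial function which equals $1$ on $\Omega_i$, decreases linearly by $r_s/R_I$ across $A_s$ for each $s\in I$, and vanishes outside $\Omega_{k+1}$. Then $\cE(\chi_I)\lesssim1/R_I$. Together with \eqref{poincare}, this shows that the capacity associated with $\cE$ satisfies
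\begin{equation}\label{cap}
\capa(\bar\Omega_i,\Omega_{k+1})\asymp1/R_{i,k}.
\end{equation}
Let $G_k$ be the Dirichlet Green function of $-L$ in $\Omega_k$ with respect to $\mu$. The equilibrium measure in \eqref{cap} is carried by $\partial\Omega_i$. Its potential is at most $1$, and equals $1$ at the origin. Integrating against this measure gives, for $F\ge0$,
\begin{equation}\label{minmax}
\min_{\partial\Omega_i}G_{k+1}F\lesssim R_{i,k}\int_{\Omega_{k+1}}F\,d\mu,\qquad
\max_{\partial\Omega_i}G_{k+1}(0,\cdot)\gtrsim R_{i,k}.
\end{equation}

We need three lemmas. The first is an analogue of the classical estimate for the resolvent of a string \cite{KK}. Put $\bar K_j(t)=t^{-1}\int_0^tK_j(s)\,ds$.

\begin{lemma}\label{diag}
For every interval $I\ni j$ and every $t>0$, $\bar K_j(t)\lesssim R_I/t+1/M_I$. For $t\ge D_j$, $\bar K_j(t)\asymp1/W_j(t)$.
\end{lemma}

\begin{proof}
Since $K_j$ is nonincreasing,
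\[
t\bar K_j(t)\asymp\int_0^\infty e^{-s/t}K_j(s)\,ds=\sup_g\frac{|\bar g_j|^2}{\cE(g)+t^{-1}\|g\|^2}.
\]
The first assertion now follows from \eqref{trace}. The choices $g=\chi_{[j+1,k+1]}$, $k\ge j$, give $\bar K_j\gtrsim1/W_j$.

Let $t\ge D_j$, and let $k\ge j$ be the least index with $M_kR_{j,k}\ge t$. Then $W_j(t)\le2M_k$. Also $M_kR_{j,k}\lesssim t$, by \eqref{neighbors} if $k>j$ and by \eqref{Dfacts} if $k=j$. Let $i\le k$ be the largest index with $M_{i,k}\ge M_k/2$, so that $M_i\ge M_k/2$. If $i<j$, then $R_{i,j}\lesssim t/M_k$ by \eqref{Dfacts}. Thus in all cases $I=[\min\{i,j\},k]$ has $M_I\ge M_k/2$ and $R_I\lesssim t/M_k$. The first assertion gives $\bar K_j(t)\lesssim1/M_k\lesssim1/W_j(t)$.
\end{proof}

\begin{lemma}\label{variance}
For $j\ge1$, $\Var\tau_j\lesssim D_j^2$.
\end{lemma}

\begin{proof}
Put $P_k=\sum_{s\le k}M_s^2r_s$, so that $D_j^2=\sum_{k\le j}r_kP_k$. Let $f_k(x)=\E_x\tau_k=G_k1(x)$, extended by zero outside $\Omega_k$. For $f=f_k$, summation by parts and \eqref{poincare} give
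\[
\cE(f)=\int f\,d\mu=\sum_{s<k}M_s(\bar f_s-\bar f_{s+1})\lesssim P_k^{1/2}\cE(f)^{1/2}.
\]
Hence $\int f_k\,d\mu\lesssim P_k$.

Let $k\ge2$ and $S_\delta=\{x:|2^{1-k}|x|-1|\le\delta\}$. The inhomogeneous Harnack inequality and \eqref{minmax} give, for $F\ge0$ and $\delta\in\{0,\frac14\}$,
\[
\sup_{S_\delta}G_kF\lesssim r_k\int_{\Omega_k}F\,d\mu+4^k\sup_{S_{\delta+1/4}}F.
\]
With $F=1$ this yields $f_k\lesssim r_kM_k$ on $S_{1/4}$. Since $\E_x\tau_k^2=2G_kf_k(x)$, a second application yields
\[
\kappa_k^2:=\sup_{x\in\partial\Omega_{k-1}}\E_x\tau_k^2\lesssim r_kP_k+4^kr_kM_k\lesssim r_kP_k.
\]

Let $o_k$ be the oscillation of $f_j$ on $\partial\Omega_k$, so that $o_j=0$. For $2\le k\le j$, the function $f_j-f_k$ is $L$-harmonic in $\Omega_k$ and equals $f_j$ on $\partial\Omega_k$. By Harnack's inequality its oscillation on $\partial\Omega_{k-1}$ is at most $\theta o_k$, for a fixed $\theta<1$. Thus $o_{k-1}\le\kappa_k+\theta o_k$, and so $\sum_{k=1}^jo_k^2\lesssim\sum_{k=2}^j\kappa_k^2$.

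The sequence $Y_k=\tau_k+f_j(X_{\tau_k})$, $1\le k\le j$, is a martingale with $Y_j=\tau_j$. Given the path up to time $\tau_{k-1}$, the variance of $Y_k$ is at most $2\kappa_k^2+2o_k^2$. Therefore
\[
\Var\tau_j\le2\E\tau_1^2+2o_1^2+2\sum_{k=2}^j(\kappa_k^2+o_k^2)\lesssim1+\sum_{k\le j}r_kP_k\lesssim D_j^2.\qedhere
\]
\end{proof}

The third lemma is proved in the next section.

\begin{lemma}\label{density}
For $j\ge3$, $\tau_j$ has a density bounded by $C/D_j$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
Write $K_j=K'+K''$, where $K'=K_j1_{(0,D_j]}$. By Lemma \ref{diag}, $\int K'dt\lesssim D_jZ_j$, and $K''(t)\le\bar K_j(t)\lesssim1/W_j(t)\le Z_j$ for $t>D_j$. Lemma \ref{density} and \eqref{Dfacts} give $\pi_j*K'\lesssim Z_j$ for $j\ge4$. For $j\le3$ this bound is trivial. Lemma \ref{compare}(i) and Jensen's inequality now give $Q_j\lesssim Z_j$ and
\[
Q_j^p\lesssim\pi_j*\big(Z_j^{p-1}K'+(K'')^p\big).
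\]
The function in parentheses has integral $\lesssim D_jZ_j^p+E_j\lesssim E_j$, by \eqref{DZE}. This proves (i).

By Lemma \ref{variance} and Chebyshev's inequality, $\pi_j$ gives mass at least $\frac12$ to some interval $[t_0,t_0+CD_j]$. Put $F=\pi_j*K_j$. For $t\ge D_j$,
\[
\frac1{CD_j+t}\int_{t_0}^{t_0+CD_j+t}F\,ds\ge\frac{t\bar K_j(t)}{2(CD_j+t)}\gtrsim\frac1{W_j(t)}.
\]
Hardy's inequality gives $\int F^pdt\gtrsim E_j$. The choice $t=D_j$ shows that $F\gtrsim Z_j$ at some time. Both assertions of (ii) now follow from Lemma \ref{compare}(ii).
\end{proof}

\section{Proof of Lemma \ref{density}}

We begin with three estimates showing that oscillation in time is damped across a range of scales. For a function $g$, let $g^*(s)=\max_{\partial\Omega_s}|g|$. Define
\[
D(i,k)^2=\sum_{s=i}^kM_{i,s}^2\,r_s\,R_{s,k},
\]
so that $D_j=D(0,j)$.

\begin{lemma}\label{damping}
Let $\xi\in\R$, and let $g$ be a complex solution of $Lg=\ii\xi g$ in a domain $\Omega$, continuous on $\bar\Omega$. In (i) and (ii), let $I=[i,l]$ and $I'=[l+1,k]$ be adjacent intervals.

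\noindent i. If $\Omega=\Omega_{k+1}$, then $|\xi|\,M_IR_{I'}\,g^*(i)^2\lesssim g^*(k+1)^2$.

\noindent ii. If $\Omega=\Omega_J\setminus\bar\Omega_i$ with $i\ge1$ and $J>k+1$, and $g=0$ on $\partial\Omega_J$, then $|\xi|\,R_IM_{I'}\,g^*(k+1)^2\lesssim g^*(i)^2$.

\noindent iii. If $\Omega=\Omega_{k+3}$ and $i\le k$, then $|\xi|\,D(i,k)\,g^*(i)^2\lesssim g^*(k+3)^2$.
\end{lemma}

\begin{proof}
We have $L|g|^2=2|\nabla g|^2\ge0$. So $\max_{|x|=\rho}|g|$ is nondecreasing in $\rho$ in cases (i) and (iii), and nonincreasing in case (ii). The mean value inequality gives
\begin{equation}\label{mean}
\int_{A_s}|g|^2d\mu\gtrsim\mu_s\max_{|x|=3\cdot2^{s-1}}|g|^2.
\end{equation}
Let $\chi=\chi_{I'}$ in case (i) and $\chi=1-\chi_I$ in case (ii). Multiply the equation by $\chi^2\bar g$, where $\bar g$ is the complex conjugate, and integrate. The real part gives $\int\chi^2|\nabla g|^2d\mu\le4\int|g|^2|\nabla\chi|^2d\mu$. The imaginary part then gives
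\[
|\xi|\int\chi^2|g|^2d\mu\le4\int|g|^2|\nabla\chi|^2d\mu.
\]
With \eqref{mean} and the bound on $\cE(\chi)$, this proves (i) and (ii).

For (iii), put $Y=g^*(k+3)$. If $i\le s\le k$ and $2^{s+1}\le\rho\le2^{s+2}$, then \eqref{mean} and Green's formula give
\[
|\xi|M_{i,s}\,g^*(i)^2\lesssim|\xi|\int_{B_\rho}|g|^2d\mu
=\Big|\operatorname{Im}\int_{\partial B_\rho}\bar g\,\partial_\rho g\,h^2dS\Big|\le Y\int_{\partial B_\rho}|\nabla g|h^2dS.
\]
Integrating in $\rho$ and using the Schwarz inequality, we find
\[
\xi^2M_{i,s}^2\,r_s\,g^*(i)^4\lesssim Y^2\cE(g;A_{s+1}).
\]
By \eqref{minmax} and Harnack's inequality, $G_{k+3}(0,\cdot)\gtrsim R_{s,k}$ on $A_{s+1}$. Multiplying the last display by $R_{s,k}$ and summing over $s$, we obtain
\[
\xi^2D(i,k)^2g^*(i)^4\lesssim Y^2\int G_{k+3}(0,\cdot)\,L|g|^2\,d\mu\le Y^4.\qedhere
\]
\end{proof}

The next lemma is elementary when $Q$ is radial and decreasing in $|x|$. It replaces that monotonicity in general.

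\begin{lemma}\label{mass}
$Q(x,t)\lesssim1/M_j$ for $|x|\ge2^{j+1}$ and all $t$.
\end{lemma}

\begin{proof}
Put $M=M_j$. If $\mu_s\ge M/100$ for some $s\le j$, then $Q\lesssim1/M$ on $A_s\times\R$ by Lemma \ref{compare}(i), and the maximum principle finishes the proof.

Otherwise $[0,j]$ contains eight consecutive intervals, each with mass between $M/10$ and $11M/100$, and hence with more than ten elements. Let $I_*=[i,k]$ be one of least resistance among them, and put $T=MR_{I_*}$ and $s=i+2$. The other seven intervals contain three disjoint pairs of adjacent intervals. Say that $\nu$ of these pairs lie to the left of $I_*$ and $3-\nu$ lie to the right. In each pair, the mass of either member times the resistance of the other is at least $T/10$.

Fix $J>j+1$. In the rest of this proof $L$ carries the Dirichlet condition on $\partial\Omega_J$. Let $Q^J(\cdot,t)=e^{tL}\phi_0\le Q(\cdot,t)$, extended by zero to $t\le0$. It decays exponentially in $t$, and its Fourier transform in $t$ is $g=(\ii\xi-L)^{-1}\phi_0$. For $\xi\ne0$ put
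\[
\varrho=\frac{T+|\xi|^{-1}}M,\qquad\delta=\min\{1,(|\xi|T)^{-1/2}\}.
\]
We claim that
\begin{equation}\label{fourier}
|g(x)|\lesssim\varrho\,\delta^3,\qquad2^{j+1}\le|x|\le2^J.
\end{equation}

By \eqref{trace}, the operator $1_{A_l}(|\xi|-L)^{-1/2}$ on $L^2(\mu)$ has norm $\lesssim(\mu_l\varrho)^{1/2}$ for $l\in I_*$. By the spectral theorem, $(|\xi|-L)(\ii\xi-L)^{-1}$ has norm at most $\sqrt2$. Let $f$ be supported in $A_s$ with $\|f\|=1$, and let $w=(\ii\xi-L)^{-1}f$. It follows that $\|1_{A_{s-2}\cup A_{s-1}}w\|\lesssim\mu_s\varrho$. Since $Lw=\ii\xi w$ in $\Omega_s$, the mean value inequality gives
\[
w^*(i)\le w^*(s-1)\lesssim\mu_s^{1/2}\varrho.
\]
Applying Lemma \ref{damping}(i) to the $\nu$ pairs on the left, we get
\[
\Big|\int fg\,d\mu\Big|=\Big|\int\phi_0w\,d\mu\Big|\le w^*(0)\lesssim\mu_s^{1/2}\varrho\,\delta^\nu.
\]
Hence $\|1_{A_s}g\|\lesssim\mu_s^{1/2}\varrho\,\delta^\nu$. Since $Lg=\ii\xi g$ outside $B_1$, \eqref{mean} and the maximum principle give $g^*(s+1)\lesssim\varrho\,\delta^\nu$. Applying Lemma \ref{damping}(ii) to the $3-\nu$ pairs on the right proves \eqref{fourier}.

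Let $e_T(t)=T^{-1}e^{-t/T}1_{\{t>0\}}$. The Fourier transform of $Q^J-e_T*Q^J$ is $\frac{\ii\xi T}{1+\ii\xi T}\,g$. So, for $2^{j+1}\le|x|\le2^J$,
\[
|Q^J-e_T*Q^J|\lesssim\int_\R\min\{1,|\xi|T\}\,\varrho\,\delta^3\,d\xi\lesssim\frac1M.
\]
On the other hand, the average of $K_s$ over any time interval of length $T$ is at most $\bar K_s(T)$. By Lemmas \ref{compare}(i) and \ref{diag}, on $A_s\times\R$ we have
\[
e_T*Q^J\lesssim\pi_s*e_T*K_s\lesssim\bar K_s(T)\lesssim\frac{R_{I_*}}T+\frac1{M_{I_*}}\lesssim\frac1M.
\]
The function $e_T*Q^J$ solves the linear equation outside $B_1$, and it vanishes for $t\le0$ and on $\partial\Omega_J$. By the maximum principle the last bound holds for $2^s\le|x|\le2^J$. Add the two estimates and let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density}]
Put $\Lambda=\max_{i\le j}M_iR_{i,j}$. We first bound the density by $C/\Lambda$. By \eqref{neighbors} there is an $i\le j-2$ with $\Lambda\lesssim M_iR_{i+1,j-1}$. Let $\chi$ be the equilibrium potential of $\bar\Omega_{i+1}$ in $\Omega_j$, and let $Q^j\le Q$ be the solution with the Dirichlet condition on $\partial\Omega_j$. By Lemma \ref{mass} and the maximum principle, $Q^j\le CM_i^{-1}\chi$ in $\Omega_j\setminus\Omega_{i+1}$. Both sides vanish on $\partial\Omega_j$. Hence the density of $\tau_j$ is
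\[
-\int_{\partial\Omega_j}\partial_\rho Q^j\,h^2dS\lesssim\frac{\capa(\bar\Omega_{i+1},\Omega_j)}{M_i}\lesssim\frac1\Lambda.
\]
This proves the lemma when $D_j\lesssim\Lambda$.

To treat the remaining case, note that $D(s,s)=\mu_sr_s\le\Lambda$ for $s\le j$, and that
\begin{equation}\label{split}
D(i,k)^2\le D(i,l)^2+2D(l+1,k)^2+3\Lambda^2,\qquad i\le l<k\le j.
\end{equation}
Indeed, the terms of $D(i,k)^2$ with $s>l$ sum to at most $2D(l+1,k)^2+2M_l^2R_{l+1,k}^2$. Those with $s\le l$ sum to $D(i,l)^2$ plus
\[
R_{l+1,k}\sum_{s=i}^lM_{i,s}^2r_s\le\Lambda^2R_{l+1,j}\sum_{s\le l}\frac{r_s}{R_{s,j}^2}
\le\Lambda^2R_{l+1,j}\sum_{s\le l}\Big(\frac1{R_{s+1,j}}-\frac1{R_{s,j}}\Big)\le\Lambda^2.
\]

Let $\theta>0$. We try to choose three intervals $[i_\nu,k_\nu]$ as follows. Put $i_1=0$, let $k_\nu$ be the least index in $[i_\nu,j-3]$ with $D(i_\nu,k_\nu)\ge\theta D_j$, and put $i_{\nu+1}=k_\nu+3$. If this procedure fails, then $[0,j]$ is partitioned into at most three intervals with $D<\theta D_j$ and at most nine single points. Repeated use of \eqref{split} then gives $D_j^2\le C_1(\theta^2D_j^2+\Lambda^2)$, with an absolute constant $C_1$. Fix $\theta$ so that $C_1\theta^2\le\frac12$. Then failure implies $D_j\lesssim\Lambda$, which is the case already treated.

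If the procedure succeeds, let $g(x)=\E_xe^{-\ii\xi\tau_j}$. Then $Lg=\ii\xi g$ and $|g|\le1$ in $\Omega_j$. Three applications of Lemma \ref{damping}(iii) give
\[
|\E e^{-\ii\xi\tau_j}|\le g^*(0)\lesssim\min\{1,(|\xi|D_j)^{-3/2}\}.
\]
By Fourier inversion, the density of $\tau_j$ is at most $C/D_j$.
\end{proof}

This completes the proofs of Lemma \ref{key} and Theorem \ref{main}.

\section{Proofs of Corollaries \ref{regular}, \ref{exponent} and \ref{examples}}

The definition of $W_j$ gives
\begin{equation}\label{Wbounds}
\frac1{5M_k}\le\frac1{W_j(t)}\le\frac{R_{j,k}}{4^k},\qquad k\ge j,\quad4^k\le t\le4^{k+1}.
\end{equation}
For the lower bound, use the index $k$ in \eqref{DW}. For the upper bound, note that $W_j(t)\ge\min\{M_k,t/R_{j,k}\}$ and $M_k\ge4^k/r_k$.

\begin{proof}[Proof of Corollary \ref{regular}]
For large $j$, the hypothesis on $a$ gives $N_j\lesssim4^j\sup_{A_j}b\lesssim r_j\beta_j$. By \eqref{Dfacts}, $W_j(D_j)\le M_j+D_j/r_j\le2D_j/r_j$, so $r_j\le2D_jZ_j$. With \eqref{DZE} we obtain $N_jZ_j^{p-1}\lesssim\beta_jE_j$. Thus the first condition in \eqref{crit} implies the second, which proves (i).

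If $M_j\lesssim\mu_j$ for all $j$, then $M_s^2r_sr_l\lesssim4^{s+l}$ for $s\le l$. Hence $D_j\asymp4^j$ and $E_j\asymp\int_{4^j}^\infty W_j^{-p}dt$. By \eqref{Wbounds}, and by Young's inequality for convolution with the sequence $(4^{-l(p-1)/p})_{l\ge0}$,
\[
\sum_{k\ge j}4^kM_k^{-p}\lesssim E_j\lesssim\sum_{k\ge j}4^{k(1-p)}R_{j,k}^p\lesssim\sum_{k\ge j}4^{k(1-p)}r_k^p\lesssim\sum_{k\ge j}4^kM_k^{-p}.
\]
Therefore $\sum_j\beta_jE_j\asymp\sum_k4^kM_k^{-p}\sum_{j\le k}\beta_j$. This series converges if and only if \eqref{integral} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
Let $\Psi>0$ be the eigenfunction for $\omega_0$, and put $f(r)=\int_{S^{n-1}}h(r\theta)\Psi(\theta)\,d\theta$. Then $h(x)\asymp f(|x|)$, and $r^2f''+(n-1)rf'=(\omega_0+o(1))f$. The function $\zeta(s)=rf'(r)/f(r)$, where $r=e^s$, is bounded and satisfies
\begin{equation}\label{riccati}
\zeta'=\omega_0-\zeta(\zeta+n-2)+o(1).
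\end{equation}
For large $s$, $\zeta$ can cross a given level $c$ with $c(c+n-2)\ne\omega_0$ in only one direction. Hence $\zeta$ converges, and by \eqref{riccati} its limit $\alpha$ solves $\alpha(\alpha+n-2)=\omega_0$. In particular $\omega_0\ge-\frac14(n-2)^2$, and $\ell(r)=r^{-\alpha}f(r)$ is slowly varying.

The operator $H$ is subcritical if and only if $X$ is transient. By \eqref{cap}, this is equivalent to $\sum r_j<\infty$. Since $r_j=2^{j(2-n-2\alpha+o(1))}$, the root $\alpha$ is the one specified in the corollary.

Put $d=n+2\alpha$, so that $\mu_k\asymp2^{kd}\ell(2^k)^2$. If $d\le0$, then $M_k=2^{o(k)}$, and \eqref{Wbounds} gives $E_j=\infty$ for all $j$ and $p$. This proves (i).

If $d>0$, then $M_k\lesssim\mu_k$ and Corollary \ref{regular}(ii) applies. Condition \eqref{integral} becomes
\[
\int_1^\infty r^{2-dp}\,\ell(r)^{-2p}\Big(1+\int_1^r\rho^{\kappa}\ell(\rho)^{p+1}\frac{d\rho}\rho\Big)\frac{dr}r<\infty,
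\]
where $\kappa=n+m+\alpha(p+1)=dp-2-(n+\alpha)(p-p_1)$. The coefficient of $\frac{dr}r$ is $r^{\kappa'+o(1)}$, with $\kappa'=\max\{d(p_2-p),(n+\alpha)(p_1-p)\}$. This proves (ii).

At $p=p^*>1$, the number $\kappa$ has the sign of $p_1-p_2$. The expression in parentheses is comparable to $r^\kappa\ell(r)^{p+1}$ if $\kappa>0$, and to $1$ if $\kappa<0$. If $\kappa=0$, it is comparable to $\int_1^r\ell^{p+1}\frac{d\rho}\rho$ for $r\ge2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In (i), put $d_0=2\alpha+n-2=\sqrt{(n-2)^2+4\omega}>0$. For large $s$ the error term in \eqref{riccati} equals $c/s$. Thus $\zeta_1=\zeta-\alpha-\frac c{d_0s}$ satisfies $\zeta_1'+(d_0+o(1))\zeta_1=O(s^{-2})$, and so $\zeta_1=O(s^{-2})$. It follows that $\ell(r)\asymp(\log r)^{c/d_0}$ for large $r$.

In (ii), $H\ge0$ by Hardy's inequality, and $\alpha=\frac{2-n}2$. Averaging over rotations, we may take $h$ radial. Then $\ell=r^{-\alpha}h$, up to a constant factor, and
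\[
(r\ell')'=r\Big(V+\frac{(n-2)^2}{4r^2}\Big)\ell,\qquad\lim_{r\to0}r\ell'(r)=0.
\]
The right hand side is positive for $r<1$ and zero for $r\ge1$. So $r\ell'$ is a positive constant for $r\ge1$, and $\ell(r)\asymp\log r$ for large $r$.

In both cases $p^*=p_1>1\ge p_2$. By Corollary \ref{exponent}(iii), global solutions exist at $p=p^*$ if and only if $\int^\infty\ell^{1-p^*}\frac{dr}r<\infty$. In (i) this means $c(p^*-1)>d_0$. In (ii) it means $p^*>2$, that is, $m>\frac{n-2}2$.
\end{proof}

\end{document}
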